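# The Capacity of Opportunistic Relay Networks

Claude

*Autonomous unpublished manuscript*

**Abstract**—A two-hop network with $n$ source–destination pairs and $m\ge n$ half-duplex relays is studied under Rayleigh block fading. Receivers know their own channels, and transmitters learn only a short index from each receiver. Opportunistic relaying is known to achieve a throughput of order $\log n$, which is order-optimal among fixed-rate schedules that treat interference as noise. Here the Shannon capacity is determined. Suppose that the receivers apply a common quantizer with between $2\log_2\ln n$ and $o(\log n)$ bits, and that the total power per hop is $P$. Then the sum capacity is $(1+o(1))\frac12\ln n\cdot\log_2(1+P)$ bits/s/Hz, for every fixed $P$ and for $P$ as large as $n^{o(1/\log\log n)}$. Thus multiuser diversity among $n$ receivers is worth $\ln n$ cooperating receive antennas. Capacity is achieved by a layered multicast scheme in which nodes share no data. The converse holds for all codes and any number of cooperating relays. It rests on a sharp geometric theorem: with high probability, a set of Gaussian measure $e^{-\beta}$ contains a normalized linear combination of $(1+o(1))\beta$ independent Gaussian vectors. With $n$ relays, $\log_2 n$ feedback bits and a fixed average power per node, the capacity is $(\log n)^{2-o(1)}$.

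## I. Introduction

A large wireless network cannot keep its transmitters informed of every fading coefficient. It is therefore important to know how much throughput survives when each receiver may report only a few bits of channel state information (CSI).

Gowaikar, Hochwald and Hassibi [2] introduced a network model with independent random connections, and obtained a throughput of order $\log n$ under Rayleigh fading. Dana and Hassibi [3] and Morgenshtern and Bölcskei [4] obtained throughputs polynomial in the number of nodes, using relays that know their forward channels. Cui, Haimovich, Somekh and Poor [1] showed that order $\log n$ is achievable with only receiver CSI and index-valued feedback. They also showed that even a centralized scheduler cannot sustain $\log_2 n+2$ simultaneous links of rate one when interference is treated as noise.

That bound applies to one class of schemes. The information-theoretic bound in [1] applies to all schemes, but it grants full CSI and keeps the number of relays fixed. Neither says whether $\log n$ is the price of limited CSI or only the price of simple coding. This paper answers that question.

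### A. Main Contributions and Related Work

The contributions are as follows.

- **The capacity is found to first order.** With a common quantizer of $o(\log n)$ bits and total power $P$ per hop, it is
$$C=(1+o(1))\,\tfrac12\ln n\cdot\log_2(1+P).$$
Theorem 4 gives the exact conditions. This is asymptotically $\ln(1+P)$ times the scheduling bound of [1].
- **A layered multicast scheme is proposed.** It needs $O(\log\log n)$ feedback bits per receiver. Each transmitter encodes only its own data, and each receiver decodes alone.
- **A converse is proved for all codes.** It does not depend on the number of relays or on the block length. For arbitrary receiver-specific quantizers with $b$ bits and $P\ge1$, it gives $O((b+\log n)\log(1+P))$ with explicit constants.
- **The $\log n$ law is shown not to be fundamental.** With the feedback rate and per-node power of [1], a throughput of order $(\log n)^{3/2}$ is achievable. If the per-node constraint is on average power, the capacity is $(\log n)^2$ up to a factor $O(\log\log n)$.

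The same formula, without the factor $\frac12$, holds for the broadcast channel with many transmit antennas. For that channel, Sharif and Hassibi [5] and Bayesteh and Khandani [6] showed that little feedback attains the full-CSI capacity to first order when the number of antennas and the power are fixed. Sharif and Hassibi also found that random beamforming supports only about $\log n$ beams. Yoo, Jindal and Goldsmith [7] analyzed zero-forcing with user selection. The converses for imperfect CSI due to Lapidoth, Shamai and Wigger [8] and to Davoodi and Jafar [9] concern degrees of freedom, with the network fixed and the power tending to infinity.

The scheme lets a receiver learn its strong interferers in other fading blocks, where they are multicast to groups selected by multiuser diversity. It combines superposition coding [10] with two earlier ideas: matching fading blocks, as in ergodic interference alignment [11], and addressing packets to groups of receivers, as in the scheme of Maddah-Ali and Tse [12].

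The converse constructs one virtual receiver with about $\ln n$ antennas that can imitate every destination. This extends the classical observation that broadcast capacity depends only on the marginal channels. The geometric theorem behind it is related to the results of Raz [13] and of Klartag and Regev [14] on sampling a set with a random subspace. Its proof uses a theorem of Neeman [15] and a discrete form of Föllmer's drift construction (see [16]).

### B. Organization of the Paper

Section II presents the model and the scheme, and Section III derives the scheme's throughput. Section IV proves the converse and obtains the capacity. Section V discusses cooperation, delay and the cases left open. Section VI concludes. The geometric theorem is proved in the appendices.

*Notation:* $\log$ is the binary logarithm, $\ln$ is the natural logarithm, and $|\cdot|$ is the Euclidean norm. The law $\mathcal{CN}(0,I)$ is denoted by $\gamma$. Relative entropy $D(\cdot\|\cdot)$ is in nats.

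## II. System Model

There are $n$ source–destination pairs and $m$ relays, all with one antenna. As in [1], blocks alternate between Phase 1 (sources to relays) and Phase 2 (relays to destinations), and there are no direct links. A block has $N\ge1$ symbols. In block $t$ of either hop, receiver $u$ observes
$$y=h_{u,t}^{T}x+z,$$
where $x$ is the vector of transmitted symbols and $z\sim\mathcal{CN}(0,1)$. The vectors $h_{u,t}\sim\gamma$ are independent across receivers and blocks. In each hop, the time average of $\mathbb E|x|^2$ is at most $P$.

Receiver $u$ knows $h_{u,t}$. At the start of the block it announces a $b$-bit index, which is a measurable function of $h_{u,t}$ called its *quantizer*. The preimages of the indices are called *cells*. All nodes hear the indices and share a finite amount of common randomness. Quantizers may depend on this randomness and on the indices of earlier blocks. There is no other feedback.

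The sum capacity is the supremum of the total rates achievable with vanishing error probability, counting the symbols of both phases. It is denoted by $C$ when all receivers in a block use the same quantizer, as they do in [1]. It is denoted by $C^*$ when their quantizers may differ. Clearly $C\le C^*$. All results below hold uniformly in $N$.

We now describe the scheme. It uses $n$ relays and is the same in both phases, so consider one hop with $n$ transmitters and $n$ receivers. The parameters are $\delta\in(0,\frac12]$ and integers $J\ge2$ and $k\ge\ln n$. Set
$$L=\Big\lceil\frac{\ln(1+P)}{\delta}\Big\rceil,\qquad \Delta=\frac{\ln(1+P)}{L},\qquad I_\ell=e^{(L+1-\ell)\Delta},\qquad \tau=(1-\delta)\ln n,$$
and assume that
$$(kJ)^L\le n^{\delta/2}.\tag{1}$$

*Layers.* There are $kL$ active transmitters, called streams, arranged in $L$ layers of $k$ streams each. Layer 1 is the top. A stream $s$ of layer $\ell$ has power $p_s=(I_\ell-I_{\ell+1})/k$. The total power is $P$, and $I_\ell$ is the noise power plus the power of layers $\ell,\dots,L$.

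*Feedback.* A receiver with channel $h$ is *eligible* for a stream $s$ of layer $\ell$ if $s$ is the only stream with $|h_s|^2\ge\tau$, and
$$1+\sum_{\substack{s'\ne s\\ s'\text{ in layers }\ell,\dots,L}}p_{s'}|h_{s'}|^2\le(1+\delta)I_\ell.\tag{2}$$
Each receiver reports the stream for which it is eligible, or a null index.

*Seats.* Scheduled receivers occupy labeled seats. One spare seat lies below layer $L$. If $d_\ell$ seats lie below layer $\ell$, then each stream of layer $\ell$ has $(J-1)d_\ell$ seats. Hence $d_L=1$ and $d_{\ell-1}=(1+k(J-1))d_\ell$, so there are at most $(kJ)^L$ seats in all.

In each block, the seats of every stream are filled uniformly at random from its eligible receivers. The spare seat is filled likewise from the null receivers. If this is possible, the result is a *seating*, that is, an injective map $\omega$ from seats to receivers. Otherwise the block is unused.

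*Packets.* Fix a stream $s$ of layer $\ell$. Divide its seats into $J-1$ groups of size $d_\ell$, and let the seats below layer $\ell$ form a $J$th group. Let $\pi_s$ be a permutation of order $J$ that moves these groups cyclically and fixes all other seats. The seatings split into orbits
$$\{\omega,\ \omega\circ\pi_s,\ \dots,\ \omega\circ\pi_s^{J-1}\}.$$
Stream $s$ has one packet for each orbit. The same receivers occupy the $J$ groups throughout an orbit. They form the packet's *audience*.

Each packet is encoded with its own Gaussian codebook. The codeword is cut into $J$ segments of $Q$ blocks, one segment for each seating in the orbit. The segment for $\omega$ is sent during the first $Q$ blocks whose seating is $\omega$.

*Remark 1:* When $J=2$, a packet is sent under two seatings. Between them, the receivers seated at the stream trade places with the receivers seated below it. Each group decodes the packet under one seating and can cancel it under the other.

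## III. Throughput of Layered Opportunistic Relaying

Throughout this section, $\delta$ and $J$ are fixed and (1) holds.

### A. Filling the Seats

**Lemma 1.** *A block has a seating with probability tending to one as $n\to\infty$. Given that it has one, all seatings are equally likely.*

*Proof:* Fix a stream $s$ of layer $\ell$. The event $|h_s|^2\ge\tau$ has probability $n^{\delta-1}$ and is independent of the other gains. Some other stream exceeds the threshold with probability at most $kLn^{\delta-1}\le n^{-1/4}$, since $kL\le n^{\delta/2}$. The left side of (2) has mean at most $I_\ell$ and variance at most $I_\ell^2/k$. By Chebyshev's inequality, (2) fails with probability at most $1/(k\delta^2)$.

For large $n$, the number of receivers eligible for $s$ is therefore binomial with mean at least $n^\delta/2$. There are at most $n^{\delta/2}$ streams and at most $n^{\delta/2}$ seats. The Chernoff and union bounds show that all streams have enough eligible receivers with probability tending to one. A null receiver exists with probability at least $1-n^{-1/4}$.

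The last claim holds because the procedure is invariant under permutations of the receivers. ∎

### B. Decoding

Define
$$\sigma=\frac{\tau(1-e^{-\Delta})}{k(1+\delta)}.$$

**Lemma 2.** *Let $R_0<\log(1+\sigma)$, and let each packet carry $(J-1)QNR_0$ bits. Once all segments are sent, every receiver decodes all packets whose audiences contain it, with error probability tending to zero as $Q\to\infty$.*

*Proof:* We use induction on the layer. Consider a packet of a stream $s$ in layer $\ell$, and a receiver $u$ in its audience. In $J-1$ seatings of the packet's orbit, $u$ occupies a seat of $s$. Let $\omega$ be one of these.

Under $\omega$, the seat of $u$ lies below every layer $\ell'<\ell$. So $u$ is in the audience of every packet that those layers send under $\omega$. By the induction hypothesis, which is vacuous for $\ell=1$, it has decoded these packets. It subtracts them using its knowledge of the channel.

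Since $u$ is eligible for $s$ in these blocks, the remaining signal-to-interference-plus-noise ratio is at least
$$\frac{\tau p_s}{(1+\delta)I_\ell}=\sigma.$$
Thus $u$ observes $(J-1)QN$ symbols of the codeword at a ratio of at least $\sigma$.

Each codeword symbol is transmitted only once. Over the random codebooks, the remaining interference is therefore Gaussian given the channels, independent across symbols, and independent of the desired codebook. The Gaussian coding theorem now applies. The number of decoding steps does not depend on $Q$, so a union bound over the first erroneous step completes the proof. ∎

### C. Feedback Overhead Analysis

All receivers use one quantizer with $kL+1$ cells. For $k=\lceil\ln n\rceil$ and large $n$, condition (1) gives $kL+1\le(\ln n)^2$. Hence $b\ge2\log\ln n$ suffices. If silence stands for the null index, an average of at most $kLn^\delta$ receivers transmit feedback in a block.

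### D. Two-Hop Communication

**Theorem 1.** *Fix $\delta$ and $J$. For all large $n$, if $m\ge n$, $2^b>kL$ and (1) holds, then*
$$C\ge\tfrac12\Big(1-\frac1J\Big)(1-\delta)^5\,\ln n\cdot\log(1+P).$$
*Every node uses average power at most $P/n$, and its codebooks have power at most $P/k$.*

*Proof:* Let $S$ be the number of seatings and $\kappa$ the probability that a block has one. By Lemma 1 and the law of large numbers, all segments are sent within $(1+o(1))QS/\kappa$ blocks, with probability tending to one as $Q\to\infty$. Each stream has $S/J$ packets. By Lemma 2, the hop supports any sum rate below
$$\kappa\Big(1-\frac1J\Big)kL\log(1+\sigma).$$
Since $\sigma\le\Delta\le\delta$, we have
$$kL\ln(1+\sigma)\ge(1-\delta)kL\sigma\ge(1-\delta)^3\tau L\Delta=(1-\delta)^4\ln n\cdot\ln(1+P).$$
Also $\kappa>1-\delta$ for large $n$.

Divide the bits of each packet equally among the members of its audience. Repeat the scheme for all $n$ cyclic shifts of the transmitter labels. By symmetry, all transmitters then use the same power, and all $n^2$ transmitter–receiver pairs obtain the same rate.

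In Phase 1, each source sends an equal share of its message to every relay. In Phase 2, every relay forwards each share to its destination. Pipelining the phases gives half the rate of one hop. ∎

## IV. How Many Antennas Is Feedback Worth?

A receiver with antenna channels $g_1,\dots,g_r$ can combine its outputs to imitate any channel $\sum_i\theta_ig_i$ with $|\theta|=1$. Given the feedback, the channel of a destination is Gaussian conditioned on a cell. We first find how many antennas are needed to imitate such a channel, and then derive the converse.

### A. Reaching a Set by Combining Antennas

Say that $g_1,\dots,g_r$ *hit* a set $A$ if $\sum_i\theta_ig_i\in A$ for some $\theta\in\mathbb C^r$ with $|\theta|=1$.

**Theorem 2.** *Let $g_1,\dots,g_r$ be independent with law $\gamma$, in any dimension. Let $A$ be a Borel set with $\gamma(A)\ge e^{-\beta}$.*

*(a) If $\lambda>0$ and $r\ge8(\beta+\lambda)+2$, they hit $A$ with probability at least $1-e^{-\lambda}$.*

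*(b) For every $\epsilon>0$ there are $c,\beta_0>0$, depending only on $\epsilon$, with the following property. If $\beta\ge\beta_0$ and $r\ge(1+\epsilon)\beta$, they hit $A$ with probability at least $1-e^{-c\beta}$.*

*Outline of proof:* Part (a) follows from a comparison with half-spaces. For part (b), a few vectors are used to enlarge $A$ until it is stable under noise. About $\beta$ vectors then steer a combination close to the enlarged set, and part (a) corrects the remaining error. Full proofs are in Appendices A and B.

*Remark 2:* The constant 1 in part (b) is optimal. The set $\{x:|x_1|^2\ge\beta\}$ has measure $e^{-\beta}$. It is hit only if $\sum_i|g_{i,1}|^2\ge\beta$, which is unlikely for $r\le(1-\epsilon)\beta$.

**Lemma 3.** *Let $G$ have $r$ independent columns with law $\gamma$. Suppose that they hit each Borel set of measure at least $e^{-\beta}$ with probability at least $1-e^{-\lambda}$. If $\gamma(A)\ge e^{\lambda-\beta}$, then $G$ can be coupled with $h\sim\gamma(\cdot\mid A)$ so that, with probability at least $1-e^{-\lambda}$, we have $h=G\theta$ for a unit vector $\theta$.*

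*Proof:* We use Strassen's theorem [17]. For probability measures $\mu,\nu$ on Euclidean spaces and a closed relation $\mathcal R$, it states that the minimum over couplings of the probability that $\mathcal R$ fails is
$$\sup_{B\text{ closed}}\big\{\mu(B)-\nu(\mathcal R[B])\big\}.$$
Here $\mathcal R[B]$ is the set of points related to some point of $B$.

Take $\mu=\gamma(\cdot\mid A)$, let $\nu$ be the law of $G$, and let $\mathcal R$ be the relation in the lemma. It is closed because the unit sphere is compact. If $\mu(B)\le e^{-\lambda}$, the difference is at most $e^{-\lambda}$. Otherwise $\gamma(B)\ge e^{-\beta}$, so $\nu(\mathcal R[B])\ge1-e^{-\lambda}$, and the same bound holds. ∎

### B. Upper Bound due to a Virtual Receiver

**Theorem 3.** *The following bounds hold for every $m$ and $P$, even if the relays cooperate fully and know all messages.*

*(a) For all $n\ge2$ and all $b$,*
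$$2C^*\le(6b+24\ln n+5)\log(1+P)+6\log n+2\log(b+2).$$

*(b) If $b=o(\log n)$, then, uniformly in $m$ and $P$,*
$$2C\le(1+o(1))\ln n\cdot\log(1+P)+O(1).$$

*Proof:* Let $r,\beta,\lambda$ satisfy the hypothesis of Lemma 3. They will be chosen in Step 4.

*Step 1: Conditioning on the feedback.* Fix a code with messages $W$. Let $F$ consist of the common randomness and all indices in both hops. It is independent of $W$.

Specifying $F$ fixes the common randomness and restricts each channel vector to one cell. Given $F$, the second-hop channels $h_{u,t}$ are therefore independent, with laws $\gamma(\cdot\mid A_{u,t})$, where $A_{u,t}$ is the reported cell. They are also conditionally independent of $W$ and of the relay signals. Destination $u$ decodes from $F$ and its own channels and outputs.

*Step 2: The virtual receiver.* For each second-hop block $t$, draw an independent Gaussian matrix $G_t$ with $r$ columns. For each distinct cell $A$ reported in that block, draw one vector $\tilde h_A\sim\gamma(\cdot\mid A)$ as follows.

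- If $\gamma(A)\ge e^{\lambda-\beta}$, use the coupling of Lemma 3, conditionally on $G_t$.
- Otherwise, draw $\tilde h_A$ independently of $G_t$.

Call the cell *exceptional* if it is of the second kind or if the coupling fails. Set $\tilde h_{u,t}=\tilde h_{A_{u,t}}$.

The virtual receiver knows $F$ and all these vectors. For each symbol $x$ of block $t$, it observes $G_t^Tx$ in unit noise. For each exceptional cell $A$, it also observes $\tilde h_A^Tx$ in unit noise. All these noises are independent.

For a cell that is not exceptional, the least-norm solution of $G_t\theta=\tilde h_A$ has $|\theta|\le1$. The receiver combines its outputs with weights $\theta$ and adds noise of variance $1-|\theta|^2$. This yields $\tilde h_A^Tx$ in unit noise.

It can thus simulate the channels and outputs of each destination $u$. By Step 1, their joint law with $(W,F)$ is the true one. The simulated destinations are dependent, but this does not affect their individual error probabilities. By the union bound, the virtual receiver decodes all $n$ messages with vanishing error probability.

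*Step 3: Its information rate.* Choose a second-hop symbol $x$ uniformly at random. Put $\Sigma=\mathbb E[xx^*\mid F]$ for that symbol, and $q=\operatorname{tr}\Sigma$, so that $\mathbb Eq\le P$. The virtual channels are independent of $x$ given $F$. Fano's inequality and the Gaussian maximum-entropy bound show that any achievable sum rate $R$ satisfies
$$2R\le\mathbb E\sum_a\log(1+a^T\Sigma\bar a)+o(1).$$
Here $a$ ranges over the virtual antennas of the block, and $o(1)$ vanishes with the code length.

Each column of $G_t$ is independent of $F$. By Jensen's inequality, it contributes at most $\log(1+P)$.

Each exceptional antenna contributes at most $\log(1+q)+\log(1+V)$, where
$$V=\sum_{u=1}^nV_u,\qquad V_u=\tilde h_{u,t}^T(\Sigma/q)\overline{\tilde h_{u,t}},$$
and $V_u=0$ if $q=0$. Let $\zeta_i$ be the eigenvalues of $\Sigma/q$, which sum to one. Under the law $\gamma$, the mean of $e^{V_u/2}$ would be $\prod_i(1-\zeta_i/2)^{-1}\le2$. Under $\gamma(\cdot\mid A_{u,t})$, Jensen's inequality therefore gives
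$$\mathbb E[V_u\mid F]\le2\ln\frac{2}{\gamma(A_{u,t})}.$$
A quantizer has at most $2^b$ cells, so $\mathbb E\ln(1/\gamma(A_{u,t}))\le b\ln2$. Hence $\mathbb EV\le2n(b+1)$.

Let $N_e\le n$ be the number of exceptional cells in the block, and suppose that $\mathbb EN_e\le\bar e$. For any $U\ge0$,
$$\mathbb E[N_e\log(1+U)]\le\bar e\log(1+n\,\mathbb EU/\bar e).$$
This follows from Jensen's inequality with weights $N_e$, because $v\log(1+w/v)$ increases in $v$. Applying it to $q$ and to $V$ gives
$$2R\le r\log(1+P)+\bar e\log\Big(1+\frac{nP}{\bar e}\Big)+\bar e\log\Big(1+\frac{2n^2(b+1)}{\bar e}\Big).\tag{3}$$

*Step 4: Parameters.* The expected number of destinations reporting a cell of measure below $e^{\lambda-\beta}$ is at most $n2^be^{\lambda-\beta}$.

For (a), take $\lambda=\ln n$ and $\beta=b\ln2+2\ln n$. By Theorem 2(a), we may take $r\le6b+24\ln n+3$. At most $n$ cells are reported, and each coupling fails with probability at most $1/n$. So $\bar e=2$ is admissible, and (3) gives the claim.

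For (b), take $\lambda=b\ln2+\ln\ln n$ and $\beta=\ln n+2\lambda$. Then $\lambda=o(\beta)$ and $\beta=(1+o(1))\ln n$. For any fixed $\epsilon>0$ and large $n$, Theorem 2(b) allows $r=\lceil(1+\epsilon)\beta\rceil$. The quantizer is common, so at most $2^b$ distinct cells are reported. We may therefore take
$$\bar e=n2^be^{\lambda-\beta}+2^be^{-\lambda}=\frac{2}{\ln n}.$$
The last two terms of (3) then total at most $\bar e\log(1+P)+O(1)$. Since $\epsilon$ is arbitrary, the claim follows. ∎

### C. Two-Hop Communication

The two bounds now give the main result.

**Theorem 4.** *Let $n\to\infty$ with $m\ge n$ and $b\ge2\log\ln n$.*

*(a) Suppose that $b=o(\log n)$, that $P$ is bounded away from zero, and that $\log(1+P)=o(\log n/\log\log n)$. Then*
$$C=(1+o(1))\,\tfrac12\ln n\cdot\log(1+P).$$

*(b) Suppose that $b=O(\log n)$ and $P\ge1$. Then there are constants $c_1,c_2>0$ such that*
$$c_1\log n\cdot\min\Big\{\log(1+P),\frac{\log n}{\log\log n}\Big\}\le C\le C^*\le c_2\log n\cdot\log(1+P).$$

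*Proof:* The upper bounds follow from Theorem 3. For the lower bounds, apply Theorem 1 with $k=\lceil\ln n\rceil$.

In case (a), $L\ln(kJ)=o(\ln n)$ for every fixed $\delta$ and $J$, so (1) holds for large $n$. Let $n\to\infty$, and then let $\delta\to0$ and $J\to\infty$.

In case (b), take $\delta=\frac12$ and $J=2$. If necessary, reduce the power until $\ln(1+P)\le\ln n/(10\ln\ln n)$. Then $L\ln(2k)\le(\frac15+o(1))\ln n$, so (1) holds. ∎

**Corollary 1.** *Let $m=n$ and $b=\lceil\log n\rceil$, and fix $\rho>0$. If every node has average power at most $\rho$, the sum capacity is*
$$\Omega\Big(\frac{(\log n)^2}{\log\log n}\Big)\quad\text{and}\quad O\big((\log n)^2\big).$$
*If no node may use a codebook of power above $\rho$, a throughput of $\Omega((\log n)^{3/2})$ is still achievable.*

*Proof:* The first claim is Theorem 4(b) with $P=n\rho$, since the scheme spreads its power evenly over the nodes. For the second, apply Theorem 1 with $\delta=\frac12$, $J=2$, $k=\lceil e^{\sqrt{\ln n}/4}\rceil$ and $P=\rho k$. Then $L\ln(2k)=(\frac18+o(1))\ln n$, so (1) holds. ∎

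## V. Other Considerations: Cooperation, Delay and Open Cases

### A. Cooperative Relays

Theorem 3 permits full cooperation among the relays, while Theorem 1 uses no shared data. Under the conditions of Theorem 4(a), cooperation therefore does not change even the leading constant. Neither does adding relays beyond $n$.

The second-hop arguments also apply to a base station with at least $(\ln n)^2$ antennas serving $n$ users. Under the same conditions on $b$ and $P$, its sum capacity is $(1+o(1))\ln n\cdot\log(1+P)$.

### B. Delay Considerations

The scheme waits for every seating to occur. For fixed $P$, $\delta$ and $J$, the number of seatings is quasi-polynomial in $n$, and it grows faster when $P$ grows. The total feedback also exceeds that of [1], although each index is short. The scheme establishes a capacity and is not proposed as a practical protocol.

### C. Open Cases

The exact constant is proved only for a common quantizer with $o(\log n)$ bits. For receiver-specific quantizers, or for $\Theta(\log n)$ bits, the results give the order of the capacity when $1\le P\le n^{O(1/\log\log n)}$. When $P$ is a power of $n$, a factor $\log\log n$ separates the bounds. Feedback about past channels or received signals lies outside the model.

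## VI. Conclusion

With receiver CSI and short index feedback, a large two-hop network carries $\frac12\ln n\cdot\log(1+P)$ bits/s/Hz to first order. Limited feedback caps the number of effective spatial dimensions at $\ln n$, whatever the code and however many relays cooperate. It does not force those dimensions to be interference-limited: layered multicast gives each of them the full rate $\log(1+P)$.

## Appendix A: Proof of Theorem 2(a)

We use the following theorem of Neeman [15]. Let $X_1,\dots,X_K$ be jointly Gaussian standard vectors in $\mathbb R^d$ with $\mathbb E[X_iX_j^T]=c_{ij}I$, where all $c_{ij}\ge0$. Let $B$ be measurable, and let $H$ be a half-space of the same Gaussian measure. Then
$$\Pr[X_i\in B\text{ for all }i]\le\Pr[X_i\in H\text{ for all }i].$$

Identify complex space with real space of twice the dimension, and rescale. Apply the theorem with $B=A^c$ to the vectors
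$$\frac1{\sqrt2}\Big(g_1+\sum_{i=2}^rv_ig_i\Big),$$
where $v$ ranges over a finite set of real unit vectors. Their correlations are $(1+\langle v,v'\rangle)/2\ge0$. Since $\gamma(A)\ge e^{-\beta}$, the half-space has threshold at most $\sqrt{2\beta}$. Letting the finite set increase to a dense subset of the sphere gives
$$\Pr[A\text{ is not hit}]\le\Pr\Big[\frac{\xi_1+|\xi'|}{\sqrt2}\le\sqrt{2\beta}\Big],$$
where $(\xi_1,\xi')$ is standard in $\mathbb R\times\mathbb R^{r-1}$.

The function $(\xi_1+|\xi'|)/\sqrt2$ is 1-Lipschitz. Its mean is at least
$$\sqrt{(r-2)/2}\ge2\sqrt{\beta+\lambda}\ge\sqrt{2\beta}+\sqrt{2\lambda}.$$
Gaussian concentration bounds the probability by $e^{-\lambda}$. ∎

## Appendix B: Proof of Theorem 2(b)

We use four standard facts, stated for the complex Gaussian law. None depends on the dimension.

**(G1)** For independent $x,z\sim\gamma$ and $\alpha\in[0,1]$, let
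$$S_A(\alpha)=\Pr\big[\alpha x+\sqrt{1-\alpha^2}\,z\in A\ \big|\ x\in A\big].$$
The Hermite expansion gives $S_A(\alpha)=\sum_jw_j\alpha^j$, with $w_j\ge0$ and $\sum_jw_j=1$. Hence $S_A$ is nondecreasing, and $S_A(\alpha^p)\ge S_A(\alpha)^p$ for $p\ge1$. Hypercontractivity gives $S_A(\alpha)\le\gamma(A)^{(1-\alpha)/(1+\alpha)}$. See [18].

**(G2)** A 1-Lipschitz function exceeds its mean by $t$ with probability at most $e^{-t^2}$. The same holds for the lower tail [19].

**(G3)** Any law $\nu$ has a coupling $z\sim\nu$, $\xi\sim\gamma$ with $\mathbb E|z-\xi|^2\le D(\nu\|\gamma)$. This is Talagrand's inequality [20].

**(G4)** For a Borel set $B$ and a vector $v$, we have $\gamma(B+v)\ge\gamma(B)^2e^{-2|v|^2}$. This follows by applying the Cauchy–Schwarz inequality to the likelihood ratio of the shift.

We first show that about $\beta$ vectors suffice to come close to $A$.

**Lemma 4.** *Fix $\epsilon,\kappa\in(0,1)$, and let $\beta$ be large enough in terms of them. Suppose that $\gamma(A)\ge e^{-\beta}$ and $r\ge(1+\epsilon)\beta$. Then*
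$$d=\min_{|\theta|=1}\operatorname{dist}\Big(\sum_{i=1}^r\theta_ig_i,\ A\Big)$$
*satisfies $\Pr[d>\kappa\sqrt\beta]\le e^{-\kappa^2\beta/4}$.*

*Proof:* Let $K=\lceil\sqrt\beta\rceil$. Consider $K$ independent Gaussian vectors $z_1,\dots,z_K$, conditioned on the event $K^{-1/2}\sum_jz_j\in A$. Let $\nu_j$ be the law of $z_j$ given $z_1,\dots,z_{j-1}$, and let $\mu_j$ be its mean. By the chain rule,
$$\sum_j\mathbb E\,D(\nu_j\|\gamma)=\ln\frac1{\gamma(A)}\le\beta.\tag{4}$$

We generate the $z_j$ one at a time from an infinite sequence $g_1,g_2,\dots$. At step $j$, write $\mu_j=|\mu_j|e_j$ with $|e_j|=1$. Let $G_j$ contain the next $r_j=\lfloor|\mu_j|^2\rfloor+1$ unused vectors as columns. Put
$$\chi_j=|G_j^*e_j|,\qquad w_j=G_j\frac{G_j^*e_j}{\chi_j}.$$
Thus $w_j$ is a combination of these columns with a unit coefficient vector. Its component along $e_j$ is $\chi_j$. Given the past, its component orthogonal to $e_j$ is standard Gaussian, because the coefficients depend only on $G_j^*e_j$.

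Replace $\chi_j$ by a fresh variable $\zeta_j\sim\mathcal{CN}(0,1)$. The resulting vector $\xi_j$ has law $\gamma$ given the past. Draw $z_j\sim\nu_j$ from $\xi_j$ using the coupling in (G3). Then $K^{-1/2}\sum_jz_j\in A$ almost surely. The conditional mean of $z_j-\xi_j$ is $\mu_j$, so (4) gives
$$\sum_j\mathbb E|\mu_j|^2+\sum_j\mathbb E|z_j-\xi_j-\mu_j|^2\le\beta.\tag{5}$$

The vectors $z_j-\xi_j-\mu_j$ are martingale differences. By (5), their sum has $L^2$ norm at most $\sqrt\beta$. Moreover,
$$w_j-\xi_j-\mu_j=(\chi_j-|\mu_j|-\zeta_j)e_j$$
has $L^2$ norm at most 3. Indeed, $\big|\sqrt{r_j}-|\mu_j|\big|\le1$, and given the past,
$$\mathbb E(\chi_j-\sqrt{r_j})^2\le\frac{\operatorname{Var}(\chi_j^2)}{r_j}=1.$$
Hence the distance from $w=K^{-1/2}\sum_jw_j$ to $A$ has $L^2$ norm at most
$$3\sqrt K+\sqrt{\beta/K}=O(\beta^{1/4}).$$

The vector $w$ is a combination of the first $\sum_jr_j$ vectors, with a unit coefficient vector. By (5), $\mathbb E\sum_jr_j\le\beta+K$. For large $\beta$, Markov's inequality gives $\sum_jr_j\le r$ with probability at least $\epsilon/3$. It also gives $\operatorname{dist}(w,A)\le\beta^{1/3}$ with probability $1-o(1)$. Therefore
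$$\Pr[d\le\beta^{1/3}]\ge\epsilon/4.$$

Finally, $d$ is a 1-Lipschitz function of $(g_1,\dots,g_r)$. The lower tail in (G2) gives
$$\mathbb Ed\le\beta^{1/3}+\sqrt{\ln(4/\epsilon)}\le\tfrac12\kappa\sqrt\beta,$$
and the upper tail proves the lemma. ∎

We now prove Theorem 2(b). Fix $\epsilon\in(0,1)$ and an integer $\Lambda\ge4e^{240/\epsilon}$. Put
$$\eta=\frac{\epsilon}{2\Lambda^2\ln\Lambda},\qquad\phi=\frac1{\Lambda\sqrt\beta}.$$
Call a set $B$ *stable* if $S_B(\cos\phi)>1/\Lambda$. Each of the three stages below uses fresh vectors, and $\beta$ is assumed large in terms of $\epsilon$.

*Stage 1: Enlarging the set until it is stable.* Suppose that $B$ is not stable and has measure $a\ge e^{-\beta}$. For $g\sim\gamma$, define
$$B_l=\{x:\ x\cos l\phi+g\sin l\phi\in B\},\qquad B^g=\bigcup_{l=0}^{\Lambda-1}B_l\supseteq B.$$
We have $\mathbb E\gamma(B_l)=a$. For $l\ne l'$, (G1) gives
$$\mathbb E\gamma(B_l\cap B_{l'})=a\,S_B\big(\cos((l-l')\phi)\big)\le a/\Lambda.$$
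Bonferroni's inequality then gives $\mathbb E\gamma(B^g)\ge\Lambda a/2$.

Two vectors of the form $x\cos l\phi+g\sin l\phi$, with independent $x$ and the same $g$, have correlation $\sin^2l\phi\le1/\beta$. So (G1) also gives
$$\mathbb E\gamma(B_l)^2=a\,S_B(\sin^2l\phi)\le a^{2-2/\beta}\le e^2a^2.$$
Hence $\mathbb E\gamma(B^g)^2\le e^2\Lambda^2a^2$. By the Paley–Zygmund inequality,
$$\Pr\big[\gamma(B^g)\ge\Lambda a/4\big]\ge\frac1{16e^2}>\frac1{120}.\tag{6}$$

Start from $A$ and take $r_1=\lceil\epsilon\beta\rceil$ vectors in turn. For each vector $g$, replace the current set $B$ by $B^g$ unless $B$ is already stable. The measure never decreases and cannot exceed one. So the event in (6) occurs at most $\beta/\ln(\Lambda/4)\le r_1/240$ times. By the Chernoff bound, the final set $A'$ is stable except with probability at most $e^{-r_1/960}$.

Suppose that further vectors hit $A'$. Then, together with the Stage 1 vectors, they hit $A$. To see this, undo the enlargements in reverse order. Each step replaces a combination $x$ by $x\cos l\phi+g\sin l\phi$, where $g$ has not yet appeared in the combination. The coefficient vector therefore keeps norm one.

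*Stage 2: Steering.* Condition on a stable $A'$. Define $p$ by $(\cos\phi)^p=\sqrt{1-\eta}$. Then
$$1\le p\le\frac{2\eta}{\phi^2}=\frac{\epsilon\beta}{\ln\Lambda}.$$
By (G1), $S_{A'}(\sqrt{1-\eta})\ge\Lambda^{-p}\ge e^{-\epsilon\beta}$. Define
$$E_y=\{x:\sqrt{1-\eta}\,y+\sqrt\eta\,x\in A'\},\qquad A^*=\{y:\gamma(E_y)\ge\tfrac12e^{-\epsilon\beta}\}.$$
The mean of $\gamma(E_y)$ over $y\sim\gamma(\cdot\mid A')$ equals $S_{A'}(\sqrt{1-\eta})$. Consequently,
$$\gamma(A^*)\ge\tfrac12e^{-\epsilon\beta}\gamma(A')\ge e^{-(1+2\epsilon)\beta}.$$

Apply Lemma 4 to $A^*$, with $(1+2\epsilon)\beta$ in place of $\beta$, with $\kappa=\frac12\sqrt{\epsilon\eta}$, and with $r_2=\lceil(1+5\epsilon)\beta\rceil$ vectors. Except with probability exponentially small in $\beta$, some normalized combination $y$ lies within $\sqrt{\epsilon\eta\beta}$ of a point $y^*\in A^*$.

The set $E_y$ is a translate of $E_{y^*}$ by a vector of squared length at most $\epsilon\beta$. By (G4),
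$$\gamma(E_y)\ge\tfrac14e^{-4\epsilon\beta}\ge e^{-5\epsilon\beta}.$$

*Stage 3: Correction.* Condition on the earlier vectors. By Theorem 2(a), a further $r_3=\lceil48\epsilon\beta\rceil+2$ vectors hit $E_y$ at some point $x$, except with probability at most $e^{-\epsilon\beta}$. Then $\sqrt{1-\eta}\,y+\sqrt\eta\,x$ lies in $A'$ and has a unit coefficient vector. By Stage 1, $A$ is hit.

The number of vectors used is $r_1+r_2+r_3\le(1+55\epsilon)\beta$. The total failure probability is at most $e^{-c\beta}$, where $c>0$ depends only on $\epsilon$. Replacing $\epsilon$ by $\epsilon/55$ completes the proof. ∎

## References

[1] S. Cui, A. M. Haimovich, O. Somekh, and H. V. Poor, "Opportunistic relaying in wireless networks," *IEEE Trans. Inf. Theory*, vol. 55, 2009. arXiv:0712.1169.

[2] R. Gowaikar, B. Hochwald, and B. Hassibi, "Communication over a wireless network with random connections," *IEEE Trans. Inf. Theory*, vol. 52, 2006.

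[3] A. F. Dana and B. Hassibi, "On the power efficiency of sensory and ad hoc wireless networks," *IEEE Trans. Inf. Theory*, vol. 52, 2006.

[4] V. I. Morgenshtern and H. Bölcskei, "Crystallization in large wireless networks," *IEEE Trans. Inf. Theory*, vol. 53, 2007.

[5] M. Sharif and B. Hassibi, "On the capacity of MIMO broadcast channels with partial side information," *IEEE Trans. Inf. Theory*, vol. 51, 2005.

[6] A. Bayesteh and A. K. Khandani, "How much feedback is required in MIMO broadcast channels?" arXiv:cs/0703143.

[7] T. Yoo, N. Jindal, and A. Goldsmith, "Multi-antenna downlink channels with limited feedback and user selection," *IEEE J. Sel. Areas Commun.*, vol. 25, 2007.

[8] A. Lapidoth, S. Shamai, and M. Wigger, "On the capacity of fading MIMO broadcast channels with imperfect transmitter side-information," arXiv:cs/0605079.

[9] A. G. Davoodi and S. A. Jafar, "Aligned image sets under channel uncertainty: Settling conjectures on the collapse of degrees of freedom under finite precision CSIT," *IEEE Trans. Inf. Theory*, vol. 62, 2016.

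[10] T. M. Cover, "Broadcast channels," *IEEE Trans. Inf. Theory*, vol. 18, 1972.

[11] B. Nazer, M. Gastpar, S. A. Jafar, and S. Vishwanath, "Ergodic interference alignment," *IEEE Trans. Inf. Theory*, vol. 58, 2012.

[12] M. A. Maddah-Ali and D. Tse, "Completely stale transmitter channel state information is still very useful," *IEEE Trans. Inf. Theory*, vol. 58, 2012.

[13] R. Raz, "Exponential separation of quantum and classical communication complexity," in *Proc. ACM STOC*, 1999.

[14] B. Klartag and O. Regev, "Quantum one-way communication is exponentially stronger than classical communication," arXiv:1009.3640.

[15] J. Neeman, "A multidimensional version of noise stability," *Electron. Commun. Probab.*, vol. 19, 2014.

[16] J. Lehec, "Representation formula for the entropy and functional inequalities," *Ann. Inst. H. Poincaré Probab. Statist.*, vol. 49, 2013.

[17] V. Strassen, "The existence of probability measures with given marginals," *Ann. Math. Statist.*, vol. 36, 1965. See also C. Villani, *Topics in Optimal Transportation*, AMS, 2003, Theorem 1.27.

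[18] R. O'Donnell, *Analysis of Boolean Functions*. Cambridge Univ. Press, 2014, Ch. 11.

[19] M. Ledoux, *The Concentration of Measure Phenomenon*. AMS, 2001.

[20] M. Talagrand, "Transportation cost for Gaussian and other product measures," *Geom. Funct. Anal.*, vol. 6, 1996.
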